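\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Br}{\mathcal{B}r}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}

\newtheorem{defi}{Definition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{A short proof that free brace algebras are free pre-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. Foissy proved that, in characteristic zero, the pre-Lie algebra underlying a free brace algebra is free. We give a short proof, valid at once for any set of generators. Cutting off the leftmost branch of a planar rooted tree defines a coproduct which satisfies Livernet's compatibility with grafting, although it is not permutative. An induction on eigenvalues shows that this compatibility alone forces a positively graded pre-Lie algebra to be free.

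\medskip
AMS CLASSIFICATION. 17A30, 17D25, 05C05.

\tableofcontents

\section*{Introduction}

Fix a set $\D$. Rooted trees with vertices decorated by $\D$ form a basis of the free pre-Lie algebra on $\D$ \cite{CL}, and their planar versions form a basis of the free brace algebra $\Br(\D)$ \cite{Chapoton1,Foissy1}. The binary operation of a brace algebra is a pre-Lie product, and the main theorem of \cite{Foissy2} states that $\Br(\D)$ is free for this product.

The proof in \cite{Foissy2} first replaces the pre-Lie product by a non-associative permutative one. It shows that this second product is free, using the polynomiality of shuffle algebras and a computation of Poincar\'e-Hilbert series. It then returns to the pre-Lie product through the fertility of the root and the theorem of \cite{CL}, and finally passes from finite to arbitrary $\D$. Dotsenko and Foissy \cite{DF} later derived the result from a theorem on modules over enriched pre-Lie operads. Their argument also goes through a permutative structure, by taking leading terms, and has the freeness of an auxiliary module as an input.

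The proof given here works directly with the pre-Lie product $\mu$. Let $\delta$ be the map which cuts off the leftmost branch of a tree. The pre-Lie identity turns $\delta\mu$ into a triangular operator $S$, whose diagonal blocks are given by $\Id+\mu\delta$ in lower degrees. By induction, the eigenvalues of $S$ are positive integers. It follows that every linear relation between products is a combination of pre-Lie relations, and the universal property can then be checked degree by degree. The only result we quote for this is the planar tree basis of $\Br(\D)$. Shuffle algebras, formal series, operads and bases of free pre-Lie algebras are not needed.

The closest earlier idea is Livernet's rigidity theorem \cite{Livernet}, from which we borrow the compatibility (\ref{comp}) between $\delta$ and $\mu$. Her theorem also assumes that $\delta$ is non-associative permutative, and this fails for our $\delta$. We show that, for graded algebras, freeness does not depend on this assumption; to our knowledge this is new. Our eigenvalue argument is akin to the computation of the spectrum of the top-to-random shuffle \cite{DFP}, and to the inductive use of commutation relations for such operators in \cite{DS}. The last step is the standard argument deducing freeness from the vanishing of a second homology group, here for the pre-Lie homology of \cite{CL}.

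\medskip
{\bf Notations.} The base field $K$ has characteristic zero. A graded space is a direct sum $A=\bigoplus_{n\geq 1}A_n$: there is no component of degree $0$, and the $A_n$ may be infinite-dimensional. Tensor products carry the total degree.

\section{Pre-Lie algebras and brace algebras}

\subsection{Pre-Lie relations}

Let $A$ be a vector space with a product $\mu:A\otimes A\to A$, written $\mu(x\otimes y)=x\circ y$. For $a,b,c\in A$, put
\[
r(a,b,c)=(a\circ b)\otimes c-a\otimes(b\circ c)-(b\circ a)\otimes c+b\otimes(a\circ c),
\]
and let $R\subseteq A\otimes A$ be the span of these tensors.

\begin{defi}\textnormal{
The algebra $A$ is \emph{(left) pre-Lie} if $\mu(R)=0$. It is \emph{graded} if it is a graded space with $A_i\circ A_j\subseteq A_{i+j}$. It is \emph{freely generated} by a subspace $V$ if every linear map from $V$ to a pre-Lie algebra $P$ has a unique extension to a morphism $A\to P$.}
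\end{defi}

\subsection{Braces and planar rooted trees}

\begin{defi}\textnormal{
A \emph{brace algebra} is a vector space with multilinear operations $\langle a_1,\ldots,a_m;b\rangle$, $m\geq 0$, such that $\langle\,;b\rangle=b$ and
\[
\langle a_1,\ldots,a_m;\langle b_1,\ldots,b_n;c\rangle\rangle
=\sum\langle w_0,\langle w_1;b_1\rangle,w_2,\ldots,\langle w_{2n-1};b_n\rangle,w_{2n};c\rangle.
\]
The sum is over the factorizations of the word $a_1\ldots a_m$ into possibly empty words $w_0,\ldots,w_{2n}$.}
\end{defi}

Put $a\circ b=\langle a;b\rangle$. For $m=n=1$, the axiom says that $a\circ(b\circ c)-(a\circ b)\circ c$ equals $\langle a,b;c\rangle+\langle b,a;c\rangle$. This is symmetric in $a$ and $b$, so $\circ$ is pre-Lie.

A planar rooted tree decorated by $\D$ is written uniquely as $B_d(t_1\ldots t_k)$, where $d\in\D$ decorates the root and the trees $t_1,\ldots,t_k$, $k\geq0$, are the branches read from left to right. For $k=0$ we write $\bullet_d$. We extend $B_d$ multilinearly.

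We use the following description \cite{Chapoton1,Foissy1}. The free brace algebra $\Br(\D)$ has these trees as a basis, and $s\circ t$ is the sum of all graftings of $s$ on $t$, at every vertex and in every planar position:
\begin{equation}\label{graft}
s\circ B_d(t_1\ldots t_k)=\sum_{i=0}^k B_d(t_1\ldots t_i\,s\,t_{i+1}\ldots t_k)
+\sum_{i=1}^k B_d(t_1\ldots(s\circ t_i)\ldots t_k).
\end{equation}
The number of vertices makes $\Br(\D)$ a graded pre-Lie algebra.

\section{A compatible coproduct on $\Br(\D)$}

\subsection{Definition}

The next relation is the left-handed form of the distributive law of \cite{Livernet}.

\begin{defi}\textnormal{
A \emph{compatible coproduct} on a graded pre-Lie algebra $A$ is a degree-preserving linear map $\delta:A\to A\otimes A$, written $\delta(y)=\sum y'\otimes y''$, such that for all $x,y\in A$,
\begin{equation}\label{comp}
\delta(x\circ y)=x\otimes y+\sum(x\circ y')\otimes y''+\sum y'\otimes(x\circ y'').
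\end{equation}
No form of coassociativity is required.}
\end{defi}

\subsection{Cutting the leftmost branch}

\begin{prop}\label{cut}
The following formulas define a compatible coproduct on $\Br(\D)$:
\[
\delta(\bullet_d)=0,\qquad \delta\bigl(B_d(t_1t_2\ldots t_k)\bigr)=t_1\otimes B_d(t_2\ldots t_k)\quad(k\geq1).
\]
\end{prop}

\begin{proof}
The map $\delta$ preserves the number of vertices. We check (\ref{comp}) for trees $x$ and $y$. If $y=\bullet_d$, then $x\circ y=B_d(x)$ and both sides equal $x\otimes y$. Otherwise $\delta(y)=u\otimes v$ for two trees $u,v$, and the graftings in (\ref{graft}) are of three kinds.
\begin{itemize}
\item $x$ is grafted on the root, to the left of $u$. The cut gives $x\otimes y$.
\item $x$ is grafted on a vertex of $u$. The cuts add up to $(x\circ u)\otimes v$.
\item $x$ is grafted anywhere else. Then $u$ is still the leftmost branch, and the cuts add up to $u\otimes(x\circ v)$.
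\end{itemize}
These are the three terms of (\ref{comp}).
\end{proof}

{\bf Remark.} The permutative axiom of \cite{Livernet} would require $(\Id\otimes\delta)\delta$ to be symmetric in its first two factors. Here it sends $B_d(st)$ to $s\otimes t\otimes\bullet_d$, so the rigidity theorem does not apply.

\subsection{Linear relations between products}

In this paragraph, $A$ is any graded pre-Lie algebra with a compatible coproduct $\delta$. We put $E=\mu\delta:A\to A$, and we define $S:A\otimes A\to A\otimes A$ by
\begin{equation}\label{defS}
S(x\otimes y)=x\otimes y+x\otimes E(y)+\sum(y'\circ x)\otimes y''.
\end{equation}
Subtracting (\ref{defS}) from (\ref{comp}) gives $(\delta\mu-S)(x\otimes y)=\sum r(x,y',y'')$. As $\mu(R)=0$, we obtain
\begin{equation}\label{key}
(\delta\mu-S)(A\otimes A)\subseteq R,\qquad E\mu=\mu S.
\end{equation}

\begin{lemma}\label{spectrum}
Put $F_0=0$ and $F_j=A\otimes(A_1\oplus\cdots\oplus A_j)$. For every $j\geq0$, there is a product $q_j(X)$ of factors $X-k$, with $k$ a positive integer, such that $q_j(S)$ vanishes on $F_j$.
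\end{lemma}

\begin{proof}
All degrees are positive, so $\delta(A_j)\subseteq F_{j-1}$. By (\ref{defS}), $S$ therefore preserves each $F_j$, and $S-\Id$ acts on $F_j/F_{j-1}\cong A\otimes A_j$ as $\Id\otimes E$.

Take $q_0=1$, and assume that $q=q_{j-1}$ has been found. For $y\in A_j$, (\ref{key}) gives
\[
q(E)E(y)=q(E)\mu\delta(y)=\mu\,q(S)\delta(y)=0.
\]
Hence $q(S-\Id)(S-\Id)$ sends $F_j$ into $F_{j-1}$, where $q(S)$ vanishes. We can take $q_j(X)=q(X)\,q(X-1)\,(X-1)$.
\end{proof}

\begin{prop}\label{kernel}
$\Ker(\mu)=R$.
\end{prop}

\begin{proof}
We know that $R\subseteq\Ker(\mu)$. Let $z\in\Ker(\mu)$, and choose $j$ with $z\in F_j$. For all $k\geq0$, (\ref{key}) gives $\mu S^kz=E^k\mu z=0$, and so
\[
S^{k+1}z=(S-\delta\mu)S^kz\in R.
\]
Thus $0=q_j(S)z\equiv q_j(0)z$ modulo $R$. Since $q_j(0)$ is a nonzero integer, $z\in R$.
\end{proof}

\section{Free pre-Lie generators of $\Br(\D)$}

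\subsection{Main theorem}

\begin{theo}\label{main}
A graded pre-Lie algebra $A$ with a compatible coproduct is freely generated by any graded complement $V$ of $A\circ A$. In particular, for every set $\D$, the free brace algebra $\Br(\D)$ is a free pre-Lie algebra.
\end{theo}

\begin{proof}
Let $f$ be a linear map from $V$ to a pre-Lie algebra $P$. We extend it to
\[
A_n=V_n\oplus\mu\bigl((A\otimes A)_n\bigr)
\]
by induction on $n\geq 1$. Assume that $f$ is defined in degrees $<n$, and that $f(x\circ y)=f(x)\circ f(y)$ whenever $\deg x+\deg y<n$. Consider the linear map
\[
\nu:(A\otimes A)_n\longrightarrow P,\qquad x\otimes y\longmapsto f(x)\circ f(y).
\]
If $a,b,c$ are homogeneous and their degrees add up to $n$, the induction hypothesis and the pre-Lie identity of $P$ give $\nu(r(a,b,c))=0$. By Proposition \ref{kernel}, these tensors $r(a,b,c)$ span the kernel of $\mu$ in degree $n$. So $f(\mu(z))=\nu(z)$ defines $f$ on $\mu((A\otimes A)_n)$, and $f$ is now multiplicative up to degree $n$. This definition was forced, so the extension is unique.

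The second assertion follows from the first and Proposition \ref{cut}.
\end{proof}

{\bf Remark.} The characteristic was used only to divide by $q_j(0)$, and some assumption on it is necessary. For $x=\bullet_d$, we have $x\circ(x\circ x)-(x\circ x)\circ x=2B_d(xx)$, which vanishes in characteristic $2$. These two monomials are independent in the free pre-Lie algebra on $x$, because $r(x,x,x)=0$.

\subsection{Corollaries}

The proof singles out a space of generators.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, $A$ is freely generated by $\Ker(E)$. Thus the pre-Lie algebra $\Br(\D)$ is freely generated by the kernel of the map
\[
\bullet_d\longmapsto0,\qquad B_d(t_1t_2\ldots t_k)\longmapsto t_1\circ B_d(t_2\ldots t_k).
\]
\end{cor}

\begin{proof}
The map $E$ preserves the degree and takes its values in $A\circ A$. Since $(A\otimes A)_n\subseteq F_{n-1}$, Lemma \ref{spectrum} and (\ref{key}) show that $q_{n-1}(E)$ vanishes on $(A\circ A)_n$. As $q_{n-1}(0)\neq0$, $E$ is bijective on $A\circ A$. Hence $\Ker(E)$ is a graded complement of $A\circ A$.
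\end{proof}

This space is functorial in $\D$, since changes of decorations commute with $E$. The existence of a functorial space of generators also follows from \cite{DF}.

\medskip
{\bf Example.} The generators of degree $1$ are the $\bullet_d$, and there are none of degree $2$. In degree $3$, $E$ fixes $B_c(B_b(\bullet_a))$ and sends $B_c(\bullet_a\bullet_b)$ to $B_c(\bullet_a\bullet_b)+B_c(\bullet_b\bullet_a)+B_c(B_b(\bullet_a))$. For a total order on $\D$, a basis of its kernel is therefore
\[
B_c(\bullet_a\bullet_b)-B_c(\bullet_b\bullet_a)-B_c(B_b(\bullet_a))+B_c(B_a(\bullet_b)),\qquad a<b,\quad c\in\D.
\]
If $\D$ has $D$ elements, this gives the $D^2(D-1)/2$ generators counted in \cite{Foissy2}.

\begin{cor}
A graded pre-Lie algebra is freely generated by a graded subspace if and only if it has a compatible coproduct.
\end{cor}

\begin{proof}
One direction is Theorem \ref{main}. For the other, realize the free algebra on non-planar rooted trees decorated by a homogeneous basis of the generators \cite{CL}. The sum over all ways of cutting one branch off the root preserves the degree, and it satisfies (\ref{comp}) by \cite[Proposition 3.2]{Livernet}.
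\end{proof}

Finally, we recover the following known result, as in \cite{Foissy2}.

\begin{cor}
$\Br(\D)$ is a free Lie algebra for the bracket $[x,y]=x\circ y-y\circ x$.
\end{cor}

\begin{proof}
In characteristic zero, a free pre-Lie algebra is free as a Lie algebra \cite{Chapoton2}. Apply Theorem \ref{main}.
\end{proof}

\end{document}
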